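\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Type-IIb asymptotics without symmetry or convexity]{Precise asymptotics of Type-IIb mean curvature flow without symmetry or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow; entire graphs; Type-IIb solutions; bowl soliton.}
\subjclass[2020]{53E10 (primary), 35K59, 35B40 (secondary)}

\begin{abstract}
We determine the long-time behaviour of the mean curvature flow of an entire graph over $\R^n$, $n\ge2$, from its growth at infinity. The initial graph is any $o(|x|)$ perturbation of a profile with regular superlinear growth and uniformly star-shaped level sets. No symmetry, convexity or smallness is assumed. (1) We find the Type-IIb curvature rate at the tip, with its constant. (2) The blow-ups at the tip are convex translators, and they are the bowl soliton if $n=2$ or if the level sets of the profile are convex. (3) Away from the tip the solution follows the level set flow of the profile. For growth of order $|x|^{\gamma+1}$ this extends the asymptotics of the symmetric examples of Isenberg, Wu and Zhang. The hypothesis is sharp: for monotone radial data it is also necessary for their rate, and $o(|x|)$ cannot be replaced by $O(|x|)$.
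\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of hypersurfaces $\Gamma_t\subset\R^{n+1}$ moves by mean curvature flow (MCF) if its normal velocity is its mean curvature vector. When $\Gamma_t$ is the graph of $u(\cdot,t):\R^n\to\R$, this means that
\begin{equation}\label{eq:mcf}
\mathcal Q[u]:=u_t-\Delta u+\frac{D^2u(Du,Du)}{1+|Du|^2}=0 .
\end{equation}
Throughout, $n\ge2$. A \emph{solution} is a continuous function on $\R^n\times[0,\infty)$ that is smooth and satisfies \eqref{eq:mcf} for $t>0$, and we write $u_0=u(\cdot,0)$. Ecker and Huisken \cite{EH91} proved that a solution exists for every locally Lipschitz $u_0$. With $A$ the second fundamental form, the solution is \emph{Type-III} if $t|A|^2$ is bounded and \emph{Type-IIb} otherwise. Lipschitz graphs are Type-III \cite{EH89}. For graphs of faster growth, one would like to read off the curvature rate and the blow-up model from $u_0$.

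Cheng \cite{Cheng} studied criteria for Type-IIb behaviour. Precise asymptotics were obtained by Isenberg, Wu and Zhang \cite{IWZ}, building on the Type-IIa constructions in \cite{AV,IW}. For each $\gamma>0$ and $a>0$ they constructed rotationally symmetric convex solutions, growing like $|x|^{\gamma+1}$, whose curvature is highest at the tip, whose blow-up there is the bowl soliton, and for which
\begin{equation}\label{eq:rate}
H_{\rm tip}=(1+o(1))\,(\gamma+1)\,a\,(2t)^{(\gamma-1)/2}\quad\text{as }t\to\infty .
\end{equation}
Their initial data are built from a formal solution and lie between two nearby barriers.

Without symmetry, the bowl itself is known to be stable under perturbations that vanish at infinity \cite{CSS}; see also \cite{Park}. There is numerical evidence for the stability of the Type-IIa examples \cite{GIKW}. The classification theorems in \cite{Has,BC1,BC2,CHHW,BL} describe the possible blow-up models, but they do not give the rate. For conformally flat Yamabe flow, Type-II rates were derived from the behaviour at infinity in \cite{CDK}. We show that in the present problem, too, only the behaviour of $u_0$ at infinity matters, and we find how accurately it has to be known.

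We write $f\simeq g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ lies between two positive constants. A \emph{tip} is a minimum point of $u(\cdot,t)$, and $h(t)=\min u(\cdot,t)$. We call a locally Lipschitz function $g:\R^n\to\R$ \emph{admissible} if there are a constant $\Lambda$ and a continuous function $F>0$ such that, as $|x|\to\infty$ through points of differentiability,
\begin{itemize}
\item[(G1)] $|Dg|\to\infty$ and $|x|\,|Dg|\le\Lambda\, x\cdot Dg$;
\item[(G2)] $x\cdot Dg\simeq F(g)$;
\item[(G3)] $F(g+s)\simeq F(g)$, uniformly for $|s|\le|x|^{1/3}F(g)^{2/3}$.
\end{itemize}
Let $w$ be the viscosity solution \cite{CGG,ES1} of the level set equation
\begin{equation}\label{eq:lsf}
w_t=\Delta w-|Dw|^{-2}D^2w(Dw,Dw)\quad\text{on }\R^n\times(0,\infty)
\end{equation}
with initial value $g$. Put
\[
m(t)=\min w(\cdot,t),\qquad R(z)=\max\{|x|:g(x)=z\}.
\]
Thus $m(t)$ is the level of $g$ that becomes extinct at time $t$ under MCF in $\R^n$.

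The sets $\{g=z\}/R(z)$ are uniformly Lipschitz radial graphs. We call their subsequential limits as $z\to\infty$ the \emph{limit shapes} of $g$. A limit shape \emph{ends in round points} if, shortly before extinction, its level set flow is smooth and bounds finitely many disjoint strictly convex bodies. It is \emph{round} if, in addition, its flow is smooth at all positive times before extinction. Every limit shape is round if $n=2$ \cite{GH,Gr,Lauer}, and every convex limit shape is round \cite{ES3,Hu}.

\begin{thm}\label{thm:main}
Let $g$ be admissible, and let $u$ be any solution with
\[
u_0(x)=g(x)+o(|x|)\quad\text{as }|x|\to\infty.
\]
Put $V(t)=F(m(t))/(2t)$. Then $tV(t)^2\to\infty$, and the following hold as $t\to\infty$.
\begin{enumerate}
\item At every tip $x_t$ we have $H\simeq V(t)$. In particular, $u$ is Type-IIb.
\item Along any sequence of times, a subsequence of the functions
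\[
V\cdot\big(u(x_t+V^{-1}y,\;t+V^{-2}s)-h(t)\big),\qquad V=V(t),
\]
converges in $C^\infty_{\rm loc}(\R^n\times\R)$ to $P(y)+s$, where the graph of $P$ is an entire, convex, noncollapsed translator. If every limit shape ends in round points, then $P$ is the bowl soliton and no subsequence is needed.
\item Uniformly on $\R^n$, we have $|u-w|\le C\sqrt{R(w)F(w)}$.
\item If every limit shape is round, then the tip is unique for large $t$, and
\[
\sup_{|x|\le K\sqrt t}|A|\simeq|A|(x_t,t)\simeq V(t)/\sqrt n
\]
for every sufficiently large constant $K$. If $u_0-g$ is bounded, then $K=\infty$ is allowed.
\end{enumerate}
\end{thm}

A \emph{gauge} is a Lipschitz function $\rho$ on $\R^n$ that is positively homogeneous of degree one and positive away from $0$. Let $w_\rho$ solve \eqref{eq:lsf} with initial value $\rho$, and let $T_\rho$ be the extinction time of $\{\rho=1\}$. By scaling, $\min w_\rho(\cdot,t)=\sqrt{t/T_\rho}$.

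\begin{cor}\label{cor:power}
Let $\gamma>0$, let $\rho$ be any gauge, and put $a=(2T_\rho)^{-(\gamma+1)/2}$. Suppose that $u_0=g+o(|x|)$, where $g$ is locally Lipschitz and
\begin{equation}\label{eq:power}
g\simeq\rho^{\gamma+1},\qquad x\cdot Dg\simeq(\gamma+1)g,\qquad |Dg|=O(|x|^\gamma).
\end{equation}
Then Theorem \ref{thm:main} applies, and the only limit shape is a dilate of $\{\rho=1\}$. The rate \eqref{eq:rate} holds, $u\simeq w_\rho^{\gamma+1}$ uniformly on $\R^n$, and $\sup_{|x|\le K\sqrt t}|A|\asymp t^{(\gamma-1)/2}$ for $K$ as in item (4).
\end{cor}

For convex $g$, the first condition in \eqref{eq:power} implies the other two, by comparing derivatives with difference quotients. So all the conclusions of \cite[Theorem 1.1]{IWZ} hold, to leading order, for every bounded perturbation of every convex function asymptotic to $c|x|^{\gamma+1}$. Here $w_{|x|}=\sqrt{|x|^2+2(n-1)t}$.

Theorem \ref{thm:main} is not limited to powers. If $f\in C^2$ is increasing, $f'\to\infty$ and $r\,((f')^{-1/3})'\to0$, then $g=f(\rho)$ is admissible with $F(f(r))=rf'(r)$ for large $r$, and
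\[
V(t)=\frac{d}{dt}f\Big(\sqrt{t/T_\rho}\Big).
\]
Examples include growth like $r\log\log r$, $e^r$ and $e^{e^r}$.

One might expect $u_0\simeq c|x|^{\gamma+1}$ to be enough for \eqref{eq:rate}. This is false. Among monotone radial graphs, and among convex graphs, we can say exactly when \eqref{eq:rate} holds.

\begin{thm}\label{thm:sharp}
Let $\gamma,a>0$, and let $u$ be a solution.
\begin{enumerate}
\item[(a)] Suppose that $u_0=f(|x|)$ with $f$ nondecreasing and unbounded. Then \eqref{eq:rate} holds if and only if $f=\bar f+o(r)$ for a locally Lipschitz function $\bar f$ with
\[
\bar f'(r)\simeq(\gamma+1)\,a\,(n-1)^{-(\gamma+1)/2}\,r^\gamma .
\]
\item[(b)] Suppose that each $u(\cdot,t)$ is convex and that $u_0/|x|\to\infty$. Then $u$ is Type-IIb, and \eqref{eq:rate} holds if and only if the extinction time $T(z)$ of $\{u_0=z\}$ satisfies $2T(z)\simeq(z/a)^{2/(\gamma+1)}$.
\end{enumerate}
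In particular, if $u_0=|x|^{\gamma+1}+\eps|x|\sin(|x|^\gamma)$ with $0<\eps\le1$, then \eqref{eq:rate} fails for every $a$.
\end{thm}

Two matters are left open. If $n\ge3$ and a limit shape does not end in round points, we do not determine which of the translators classified in \cite{BL} occurs. If $u_0-g$ is unbounded, we give no curvature bound where $|x|/\sqrt t\to\infty$.

The proof of Theorem \ref{thm:main} rests on the fact that, high up on the initial graph, a dilation has almost the same effect as a vertical translation. We show that this relation survives until the tip arrives. Section \ref{sec:formal} introduces the rescaled flow and two formal solutions. Section \ref{sec:super} constructs supersolutions and subsolutions, and Section \ref{sec:bounds} turns them into curvature bounds. Theorem \ref{thm:main} and Corollary \ref{cor:power} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

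\section{Formal solutions}\label{sec:formal}

\subsection{Notation and known results}
Points of $\R^{n+1}$ are written $X=(x,z)$. On a graphical flow put
\[
\nu=(1+|Du|^2)^{-1/2},\qquad N=\nu\,(Du,-1).
\]
The principal curvatures $\kappa_1\le\dots\le\kappa_n$ are nonnegative on convex graphs. Thus $H=\nu u_t$ and
\begin{equation}\label{eq:id}
\langle(x,0),N\rangle+2tH=\nu\,(2tu_t+x\cdot Du).
\end{equation}
Let
\[
k(X,t)=\sup_{Y\in\Gamma_t\setminus\{X\}}\frac{2|\langle X-Y,N(X)\rangle|}{|X-Y|^2}\ \ge\ \max_i|\kappa_i| .
\]
A flow is \emph{noncollapsed} if $k\le CH$, and \emph{uniformly two-convex} if $\kappa_1+\kappa_2\ge cH\ge0$. We write $\nabla$ for the gradient on $\Gamma_t$ and $\Box=\p_t-\Delta_{\Gamma_t}$ for the heat operator along the normal motion. If $f$ is an ambient function, then $\Box f=f_t-\tr_{T\Gamma_t}D^2f$. We use the following results.

\begin{itemize}
\item[(F1)] The functions $\nu$, $H$ and $\sigma=\langle X,N\rangle+2tH=\nu(2tu_t+x\cdot Du-u)$ solve the Jacobi equation $\Box f=|A|^2f$ \cite{EH89,Smo}. The functions $-(\kappa_1+\kappa_2)$ and $k$ are viscosity subsolutions. For the first, this follows from $\Box A=|A|^2A$. For the second it is \cite[Theorem 2]{ALM}. The proof there is a computation at a pair of points realising the supremum. It applies to our graphs because the quotient tends to $0$ as $|Y|\to\infty$.

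\item[(F2)] If $\langle N,e\rangle\ge\theta>0$ on the flow in $B_r(X)\times(t-r^2,t]$ for a fixed unit vector $e$, then $|A|\le C\theta^{-2}r^{-1}$ and $|\nabla^iA|\le C(i,\theta)r^{-1-i}$ at $(X,t)$ \cite[Section 3]{EH91}.

\item[(F3)] Let $\Gamma^j_t$ and $\bar\Gamma^j_t$ be smooth properly embedded flows in a fixed parabolic ball, with $k\le C$ on $\bar\Gamma^j_t$. Suppose that $\int_{\Gamma^j_t}\varphi\le\int_{\bar\Gamma^j_t}\varphi+o(1)$ for each $t$ and each $0\le\varphi\in C^1_c$. Then all derivatives of the curvature of $\Gamma^j_t$ are uniformly bounded in smaller parabolic balls. This is White's local regularity theorem \cite{White}, \cite[Chapter 5]{Ecker}, since the localised Gaussian density ratios at small scales are at most $1+\eps$.

\item[(F4)] Uniformly noncollapsed flows, defined on parabolic balls exhausting $\R^{n+1}\times(-\infty,0]$ and with $H=1$ at the origin, subconverge smoothly. An ancient noncollapsed flow is convex. Unless it is a static plane, it has $H>0$ and sweeps out all of space \cite{HK}.

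\item[(F5)] A nonflat, noncompact, ancient, noncollapsed, uniformly two-convex flow is a bowl soliton or a shrinking round cylinder $S^{n-1}\times\R$ \cite{BC1,BC2}; for translators see \cite{Has}.

\item[(F6)] The level set flow $E_t$ of a compact set $E_0\subset\R^n$ has compact space-time track. If a smooth function $\varphi$, restricted to the track, has a local minimum at a positive time, then $\varphi_t\le\Delta\varphi-\varphi_{ee}$ there for a unit vector $e$, which is parallel to $D\varphi$ if $D\varphi\ne0$. That is, the indicator of the track is a viscosity subsolution of \eqref{eq:lsf} \cite{CGG,ES1}.
\end{itemize}

\subsection{The rescaled flow}
Until the end of Section \ref{sec:proof}, $g$ and $u$ are as in Theorem \ref{thm:main}. For a large level $z_0$ put
\[
R=R(z_0),\qquad M=M(z_0)=F(z_0)/R(z_0),\qquad L=M^{2/3}.
\]
The flow \emph{rescaled at level $z_0$} is
\[
R^{-1}\big(u(Rx,R^2t)-z_0\big).
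\]
We rescale $g$ in the same way and keep the letters $u$ and $g$. In statements about the rescaled flow, $o(\cdot)$ and $\simeq$ refer to $z_0\to\infty$, and constants do not depend on $z_0$.

By (G1), $g$ increases along rays outside a compact set, and its high level sets are radial graphs whose logarithmic radius is $\Lambda$-Lipschitz on $S^{n-1}$. So after rescaling, $\{g=0\}=\{\rho=1\}$ for a gauge $\rho$, depending on $z_0$, with
\[
\rho\ge|x|,\qquad |D\rho|\le C_0 .
\]
By (G1) and (G2), $M\to\infty$. By (G2) and (G3), $x\cdot Dg\simeq M$ where $|g|\le L$ and $\rho\ge1/2$. Put $v_0=M(\rho-1)$. Integration along rays, starting from $\{\rho=1\}$, gives $g=(1+o(1))M\log\rho$, and hence
\begin{equation}\label{eq:gcone}
g=(1+o(1))\,v_0\quad\text{on }\{|v_0|\le L/2\}\subset B_2 .
\end{equation}
The rescaled perturbation satisfies $|u_0-g|\le o(1)(1+|x|)$. Using (G1) once more, we get
\begin{equation}\label{eq:init}
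\begin{aligned}
|u_0-v_0|&\le o(1)(1+|v_0|)&&\text{on }\{|v_0|\le L/2\},\\
\pm u_0&\ge L/3&&\text{on }\{\pm v_0\ge L/2\}.
\end{aligned}
\end{equation}
In the original variables, \eqref{eq:gcone} and (G3) show that
\begin{equation}\label{eq:slow}
R(z)\simeq R(z_0)\quad\text{and}\quad F(z)\simeq F(z_0)\qquad\text{for }|z-z_0|\le RL/4 .
\end{equation}

\subsection{The two formal solutions}
The first is the level set solution
\[
\bar w=M(w_\rho-1),
\]
which has initial value $v_0$. The second is the unique Lipschitz solution $v$ of \eqref{eq:mcf} with initial value $v_0$. By \cite{EH89,EH91} it has $|Dv|\le C_0M$, and its curvature is at most $C(M)t^{-1/2}$. We denote its graph by $\bar\Gamma_t$ and mark its geometric quantities by bars. Since the graph of $v_0$ is a cone, uniqueness makes $\bar\Gamma_t$ self-expanding about $(0,-M)$:
\begin{equation}\label{eq:expander}
2tv_t+x\cdot Dv=M+v .
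\end{equation}
At a tip of $v$ near height $0$ this gives $H\simeq M/2t$, which is the rate in Theorem \ref{thm:main}. Our task is to prove an approximate version of \eqref{eq:expander} for $u$.

\section{Supersolutions and subsolutions}\label{sec:super}

\subsection{Exterior region}
For steep graphs, \eqref{eq:mcf} is the Evans--Spruck regularisation of \eqref{eq:lsf}. Deckelnick \cite{Deck} estimated its error by doubling variables. We do the same with the grim reaper as penalty, which makes the estimate local.

\begin{lemma}\label{lem:tube}
Let $u$ be any solution. Let $E_t$ be the level set flow of a compact set $E_0\subset\R^n$, and let $U$ be the open $r$-neighbourhood of $E_0$. Then
\[
\inf_Uu_0-\frac{\pi t}{2r}\le u(y,t)\le\sup_Uu_0+\frac{\pi t}{2r}\qquad\text{for }y\in E_t .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\pi/2r$, $\Phi(\xi)=-\lambda^{-1}\log\cos(\lambda|\xi|)$ and $\mu>\lambda$. The function $u(y+\xi,t)-\Phi(\xi)-\mu t$ attains its maximum over $t\ge0$, $y\in E_t$, $|\xi|<r$. Suppose that it does so at a positive time. Varying $\xi$ gives $Du=D\Phi$ and $D^2u\le D^2\Phi$. Apply (F6) to $\varphi=\mu t-u(\cdot+\xi,t)$. Either $e$ is parallel to $Du$ and to $\xi$, or $Du=\xi=0$. In both cases \eqref{eq:mcf} yields
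\[
\mu\le u_t-\Delta u+u_{ee}=\frac{u_{ee}}{1+|Du|^2}\le\frac{\Phi_{ee}}{1+|D\Phi|^2}=\lambda,
\]
a contradiction. So the maximum occurs at $t=0$. Taking $\xi=0$ and letting $\mu\to\lambda$ gives the upper bound. For the lower bound, consider $-u$.
\end{proof}

\begin{remark}\label{rem:average}
Suppose only that $u_0\simeq\rho^{\gamma+1}$ for a gauge $\rho$. Take $E_0=\{\rho=\lambda\}$ and $r=\theta\lambda$, and let $\lambda\to\infty$ and then $\theta\to0$. This gives $u\simeq w_\rho^{\gamma+1}$ uniformly as $t\to\infty$, so $h\simeq(t/T_\rho)^{(\gamma+1)/2}$. Thus the time-integrated form of \eqref{eq:rate} needs no further hypothesis.
\end{remark}

\begin{lemma}\label{lem:rough}
For the rescaled flow and $0\le t\le1$:
\begin{enumerate}
\item[(a)] $|v-\bar w|\le C\sqrt M$ everywhere;
\item[(b)] $|u-\bar w|\le C\sqrt M+o(1)|\bar w|$ where $|\bar w|\le L/3$;
\item[(c)] $\pm u>L/8$ where $\pm\bar w\ge L/6$.
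\end{enumerate}
In particular, $|u|\le L/8$ implies $|v|\le L/4$ and $|x|\le2$. In the original variables, item (3) of Theorem \ref{thm:main} holds, and uniformly in $x$ as $t\to\infty$,
\begin{equation}\label{eq:Ru}
F(u)\simeq F(w),\qquad cR(u)^2\le|x|^2+2(n-1)t\le(1+o(1))R(u)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:tube} to the level sets of $\bar w$ with $r=M^{-1/2}$. On $U$ the function $v_0$ varies by at most $C\sqrt M=o(L)$. This gives (a), and with \eqref{eq:init} it gives (b) and (c). The bound on $|x|$ follows from $w_\rho\ge|x|$.

In the original variables, comparison with spheres gives
\[
cR(w)^2\le|x|^2+2(n-1)t\le R(w)^2
\]
at high levels, and it shows that $m(t)\to\infty$. Rescaling at the level $w(x,t)$ takes $(x,t)$ to a point of $\{\bar w=0\}$ with time at most $1$. Now (b) gives item (3), and \eqref{eq:slow} gives \eqref{eq:Ru}.
\end{proof}

\begin{lemma}\label{lem:cone}
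There is $s_0\in(0,1)$, depending only on $n$ and $C_0$, such that $2s_0<T_\rho$ and, on $\bar\Gamma_t\cap\{|z|\le M/4\}$ for $0<t\le s_0$,
\[
c\le M\bar\nu\le C,\qquad \bar k\le Ct^{-1/2},\qquad t^{1/2}|\nabla^i\bar A|+|\nabla^i(M\bar\nu)|\le C_i\,t^{-i/2}.
\]
\end{lemma}

\begin{proof}
For $|z_1|\le M/2$ let $q=\langle X-(0,z_1),\bar N\rangle$. By \eqref{eq:expander}, $q=(M+z_1)\bar\nu-2t\bar H$. So $q$ is bounded on bounded time intervals, and $\liminf_{t\to0}\inf q\ge c_1:=1/(4C_0)$. Where $q>0$, (F1) gives
\[
\Box q=|\bar A|^2q-2\bar H\ge-n/q .
\]
The maximum principle on complete flows of bounded curvature yields $q\ge\sqrt{c_1^2-2nt}$. Hence $q\ge c_1/2$ for $t\le s_0$ if $s_0$ is small. Since $\rho\le C_0|x|$, we may also arrange that $2s_0<T_\rho$.

Let $X_1=(x_1,z_1)$ be a point of the flow. Then $|x_1|\le2$ by Lemma \ref{lem:rough}(a). Also $\langle(x_1,0),\bar N\rangle\ge c_1/4$ on the flow in $B_{c_1/4}(X_1)$, at all times up to $s_0$. So (F2) gives the bounds on $\nabla^i\bar A$.

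Moreover, $\langle(x,0),\bar N\rangle\ge c_1/2$ wherever $|v|\le M/2$. By continuity $v(0,t)<-M/2$, and $v$ takes each value in $[-M/2,M/2]$ exactly once on each ray. So this part of $\bar\Gamma_t$ is a uniformly Lipschitz radial graph over a cylinder, and the bound on $\bar k$ follows from that on $\bar A$. Finally, $M\bar\nu\ge c$ by the gradient bound, and the other bounds on $M\bar\nu$ follow from $(M+z)\bar\nu=\langle(x,0),\bar N\rangle+2t\bar H$.
\end{proof}

Relabelling the heights of $v$ now gives much closer barriers for a short time.

\begin{lemma}\label{lem:sandwich}
Let $\tau\in(0,\sqrt{s_0}]$, possibly depending on $z_0$. Suppose that the rescaled data satisfy $\sup_{B_2}|u_0-g|=o(\tau)$. Then
\[
|u-v|\le o(1)(\tau+|v|)\quad\text{on }\{|v|\le L/4,\ 0\le t\le\tau^2\}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\delta e^{B\sqrt t/\tau}\sqrt{\tau^2+z^2}$, where $B$ is chosen below and $0<\delta\le e^{-B}/2$. Then $|\eta_z|\le\min\{1/2,\eta/\tau\}$ and $|\eta_{zz}|\le\eta/\tau^2$. Put $\Psi=z\pm\eta$ and $U^\pm=\Psi(v,t)$. With $b=|Dv|$ and $e=Dv/b$, the equation $\mathcal Q[v]=0$ gives
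\[
\mathcal Q[U^\pm]=\Psi_t-\frac{\Psi_{zz}\,b^2}{1+\Psi_z^2b^2}+\frac{\Psi_z(\Psi_z^2-1)\,b^2v_{ee}}{(1+b^2)(1+\Psi_z^2b^2)} .
\]
By Lemma \ref{lem:cone},
\[
\frac{b^2|v_{ee}|}{(1+b^2)^2}=|\langle\nabla\log\bar\nu,\nabla z\rangle|\le Ct^{-1/2}.
\]
Hence $\pm\mathcal Q[U^\pm]\ge(B/2-C)\,\eta/(\tau\sqrt t)>0$ for $0<t\le\tau^2$, once $B$ is fixed large enough.

Fix $\delta$ and let $z_0$ be large. Then $U^-<u<U^+$ at $t=0$, by \eqref{eq:gcone} and the hypothesis. The same holds where $|v|=L/4$, because there $|u-v|=o(L)$ by Lemma \ref{lem:rough}. The region is compact, so $U^-<u<U^+$ throughout it. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Interior region}
Near the tip, the potential $|A|^2$ in the Jacobi equation is of order $M^2$, so it might amplify errors coming from distant heights. The next lemma excludes this. It is the reason for the exponent $2/3>1/2$ in (G3). Subtracting a constant from $\nu$ is a device related to the one behind the curvature estimate in \cite{EH91}.

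\begin{lemma}\label{lem:local}
Let $0<t_1<1$. Suppose that the part $\{|z|\le\ell,\ t_1\le t\le1\}$ of a graphical flow is compact and that $\nu\ge2\eps>0$ on it. Let $f$ be a continuous viscosity subsolution of the Jacobi equation on this part, with $f\le0$ at time $t_1$ and $f\le B$ everywhere, where $B>0$. Then
\[
f\le 2B\eps^{-1}e^{-\eps\ell^2/16}\quad\text{where }|z|\le\ell/2 .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\ell/4$ and $\psi=e^{\lambda^2(t-t_1)}\cosh\lambda z$. Then $\Box\psi=\lambda^2\nu^2\psi\ge0$. Put
\[
\Phi=(\nu-\eps)^{1-\eps}\psi^\eps .
\]
This is a concave increasing function of $(\nu,\psi)$. Since $\nu\le1$,
\[
\Box\Phi\ge\frac{(1-\eps)\nu}{\nu-\eps}\,|A|^2\Phi\ge|A|^2\Phi .
\]
Where $|z|=\ell$ we have $\Phi\ge\frac\eps2e^{\eps\lambda\ell}$. So the maximum principle gives $f\le2B\eps^{-1}e^{-\eps\lambda\ell}\Phi$. Where $|z|\le\ell/2$ we have $\Phi\le e^{\eps(\lambda^2+\lambda\ell/2)}$, and the estimate follows.
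\end{proof}

\section{Upper and lower curvature bounds}\label{sec:bounds}

Fix $K<\infty$, or $K=\infty$ if $u_0-g$ is bounded. We first show that the flow removes any folds of the initial graph before the tip arrives. The test function below is a sharpened form of the one in Korevaar's gradient estimate \cite{Kor}.

\begin{prop}\label{prop:early}
In the original variables, consider the points with $|x|\le K\sqrt t$ and $t\le s_0R(u)^2$. Uniformly at these points, as $t\to\infty$,
\[
M(u)\,\nu\asymp1,\qquad k\le Ct^{-1/2},\qquad 2tu_t+x\cdot Du\simeq F(u).
\]
\end{prop}

\begin{proof}
Take a sequence of such points, rescale at their levels, and call the rescaled times $\tau^2$. The hypothesis of Lemma \ref{lem:sandwich} holds. Indeed, $\tau\ge c$ by \eqref{eq:Ru} if $K<\infty$, while a bounded perturbation becomes $O(1/R)=o(\tau)$. Now dilate parabolically by the further factor $1/\tau$, so that our points have $z=0$ and $t=1$.

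Let $\mathcal D$ be the compact part $\{|z|\le5,\ 1/8\le t\le1\}$ of the flow $\Gamma_t$. By Lemmata \ref{lem:rough} and \ref{lem:sandwich}, $|u-v|=o(1)$ on $\mathcal D$. Let $d$ be the signed distance to $\bar\Gamma_t$ and $\Pi$ the nearest point projection, with $Dd=\bar N\circ\Pi$. Put $b=M\bar\nu\circ\Pi$. By Lemma \ref{lem:cone}, $d$ and $b$ have bounded space-time derivatives in a tubular neighbourhood of fixed size, and $b\asymp1$. Since $\p_zd=-b/M$, the function $\phi=Md$ is $o(1)$ on $\mathcal D$.

As $\bar\Gamma_t$ moves by MCF, $|d_t-\Delta_{\R^{n+1}}d|\le C|d|$. As $D^2d(Dd,\cdot)=0$, we have $|D^2d(N,N)|\le C|\nabla d|^2$. Therefore $|\Box\phi|\le C(|\phi|+|\nabla\phi|^2)$ on $\mathcal D$, and
\[
\Box\phi^2\le o(1)-|\nabla\phi|^2 .
\]
Fix $\theta\in(0,1)$ and a cutoff $\chi(z,t)\in[0,1]$ that vanishes for $|z|=5$ and for $t=1/8$, and equals $1$ for $|z|\le4$, $t\ge1/4$. We claim that, for a large constant $B$ and all large $z_0$,
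\begin{equation}\label{eq:kor}
M\nu\ge\psi:=(1-\theta)\chi b+B\big(\phi^2-\max_{\mathcal D}\phi^2\big)\quad\text{on }\mathcal D .
\end{equation}
Otherwise $M\nu-\psi$ has a negative minimum, which is not on the parabolic boundary. There $0<M\nu<(1-\theta)b$, so the vertical components show that $|N\pm Dd|\ge\theta b/M$. One of $|N\pm Dd|^2$ is at least $2$, and so
\[
|\nabla\phi|^2=\tfrac14M^2|N-Dd|^2|N+Dd|^2\ge\tfrac12\theta^2b^2\ge c\theta^2 .
\]
Hence $\Box\psi\le C+B(o(1)-c\theta^2)<0$ at the minimum. Since $\Box\nu\ge0$, this is impossible, and \eqref{eq:kor} holds.

As $\theta$ is arbitrary, $\nu\ge(1-o(1))\bar\nu$ at the same $(x,t)$, wherever $\chi=1$. The area elements of the two graphs are $dx/\nu$ and $dx/\bar\nu$, and $|u-v|=o(1)$. So the hypothesis of (F3) holds about any sequence of centres in $\{|z|\le3,\ 1/2\le t\le1\}$, and $\Gamma_t$ is uniformly smooth there. It is locally a union of normal graphs over $\bar\Gamma_t$, and the area inequality permits only one.

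The graph function is $o(1/M)$. As both families move by MCF, it solves a homogeneous linear uniformly parabolic equation with uniformly smooth coefficients. By the interior Schauder estimates it is $o(1/M)$ in $C^2$ for $|z|\le1$, $t=1$. Thus $k\le C$ at our points, and at corresponding points of the two flows $M|N-\bar N|+|H-\bar H|=o(1)$. Undo the dilation by $1/\tau$. Then \eqref{eq:id} and \eqref{eq:expander} give
\[
\nu\,(2tu_t+x\cdot Du)=M\bar\nu+o(1)=M\nu+o(1).
\]
Since $M\bar\nu\asymp1$, the proposition follows.
\end{proof}

We now carry these estimates to the tip. The use of $\sigma$ to control star-shaped flows goes back to \cite{Smo} and, for noncollapsing, to \cite{ALM}.

\begin{prop}\label{prop:late}
For the rescaled flow, on $\{|z|\le L/40,\ s_0/2\le t\le1\}$,
\[
M\nu\ge c,\qquad k\le CM\nu,\qquad 2tu_t+x\cdot Du\simeq M .
\]
Consequently, in the original variables and uniformly for $|x|\le K\sqrt t$ as $t\to\infty$,
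\begin{equation}\label{eq:key}
2tu_t+x\cdot Du\simeq F(u),\qquad k\le CF(u)\,\nu/t .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:rough}, the part $\{|z|\le L/8,\ t\le1\}$ of the flow is compact. By \eqref{eq:slow}, Proposition \ref{prop:early}, with a large finite $K$, applies on it for $s_0/4\le t\le s_0/2$. So at these times
\begin{equation}\label{eq:start}
M\nu\ge c,\qquad k\le C_1M\nu,\qquad \sigma\simeq M\nu .
\end{equation}
Since $\Box\nu\ge0$ and $\Box(z^2+2t)\ge0$, the maximum principle gives
\[
M\nu\ge c\,\big(1-64(z^2+2t)/L^2\big)\quad\text{for }s_0/4\le t\le1 .
\]
So $M\nu\ge c/2$ where $|z|\le L/16$. By (F2), $|A|\le CM^2$ and hence $|D^2u|\le CM^5$, where $|z|\le L/18$ and $t\ge s_0/2$.

If $|u(x,t)|\le L/20$, then these bounds hold on a ball of radius $c/M$ about $x$. Taylor's formula bounds the quotient defining $k$ by $CM^5$ for $Y$ over this ball. For all other $Y$ the quotient is at most $CM$. Thus $k+|\sigma|\le CM^5$ where $|z|\le L/20$.

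Fix $\theta>0$. Apply Lemma \ref{lem:local}, with $t_1=s_0/2$, $\ell=L/20$ and $\eps=c/(4M)$, to the three functions
\[
k-C_1M\nu,\qquad\pm(\sigma-M\nu)-\theta M\nu .
\]
They are subsolutions by (F1) and are initially nonpositive by \eqref{eq:start}. So where $|z|\le L/40$ they are at most $CM^6e^{-cM^{1/3}}=o(M\nu)$. As $\theta$ is arbitrary and $|u|=o(M)$ there, this proves the first assertion.

For \eqref{eq:key}, rescale at the level $u(x,t)$. The rescaled time is less than $1$ by \eqref{eq:Ru}, so either the first assertion or Proposition \ref{prop:early} applies.
\end{proof}

\begin{lemma}\label{lem:twoconvex}
Consider a sequence of levels along which $\rho$ converges to a gauge $\rho_\infty$. Let $\Sigma_t$ be the level set flow of $\{\rho_\infty=1\}$, with extinction time $T$.
\begin{enumerate}
\item[(a)] If $\Sigma_t$ is smooth on an open interval $I\subset(s_0/2,T)$, then on compact subintervals of $I$ the rescaled flows converge smoothly to $\Sigma_t\times\R$, uniformly for $|z|\le L/40$.
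\item[(b)] If $\Sigma_0$ ends in round points, then there are $t_1<T$ and $\beta>0$ such that $\kappa_1+\kappa_2\ge\beta M\nu$ on $\{|z|\le1,\ t_1\le t\le1\}$ for all large levels in the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\in I$, the sets $\{w_{\rho_\infty}(\cdot,t)=\lambda\}=\lambda\Sigma_{t/\lambda^2}$ converge smoothly to $\Sigma_t$ as $\lambda\to1$. So $\Sigma_t$ bounds the smooth domain $E_t=\{w_{\rho_\infty}(\cdot,t)\le1\}$. By comparison, $w_\rho\to w_{\rho_\infty}$ locally uniformly. Translate the flows vertically by arbitrary amounts of size at most $L/40$. By Lemma \ref{lem:rough}(c), the epigraphs $\Omega_t$ and their boundaries converge locally to $E_t\times\R$ and $\Sigma_t\times\R$ in the Hausdorff sense.

We use the one-sided minimisation argument familiar from mean convex flows (cf.\ \cite{HK}). Extend $N$ to be independent of $z$. By \eqref{eq:id} and \eqref{eq:key}, $\operatorname{div}N=H\ge-|x|/2t\ge-C$ for $|x|\le3$. Let $\Omega'$ be the $\theta$-neighbourhood of $E_t\times\R$, and let $0\le\varphi\in C^1_c$. The divergence theorem for $\varphi N$ on $\Omega'\setminus\Omega_t$ gives
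\[
\int_{\Gamma_t}\varphi\le\int_{\p\Omega'}\varphi+C\|\varphi\|_{C^1}\big|(\Omega'\setminus\Omega_t)\cap\operatorname{spt}\varphi\big| .
\]
Pass to the limit and let $\theta\to0$. Then (F3) applies with $\bar\Gamma_t=\Sigma_t\times\R$, and the convergence is smooth with multiplicity one. It is uniform because the translations were arbitrary.

(b) Choose $t_1\in(s_0,T)$ near which $\Sigma_t$ is smooth and strictly convex. At time $t_1$ and for $|z|\le L/40$, part (a) gives $\kappa_1+\kappa_2\ge c$ and $|H|\le C$. Then $M\nu\le C$ by \eqref{eq:id} and Proposition \ref{prop:late}. So $2\beta M\nu-(\kappa_1+\kappa_2)\le0$ at time $t_1$ for some $\beta>0$. By Lemma \ref{lem:local} and Proposition \ref{prop:late}, this subsolution is at most $o(M\nu)$ for $|z|\le L/80$ and $t_1\le t\le1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
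Item (3) was proved in Lemma \ref{lem:rough}.

\emph{Item (1).} Put $\ell(z)=\sqrt{R(z)F(z)}$, and let $z=w(x_t,t)\ge m(t)$. Item (3) gives
\[
z-C\ell(z)\le h\le m+C\ell(m).
\]
So $z-m\le2C\max\{\ell(z),\ell(m)\}$. By \eqref{eq:slow} and \eqref{eq:Ru}, $F(m)\simeq F(z)\simeq F(h)$. Since $R$ is increasing and $h\le u(0,t)$, \eqref{eq:Ru} also gives $R(h)^2\asymp t$ and $|x_t|\le C\sqrt t$. Hence $tV^2\asymp M(h)^2\to\infty$. At a tip $Du=0$, so \eqref{eq:key} gives
\[
H=u_t\simeq F(h)/2t\simeq V(t).
\]

\emph{Item (2).} More generally, let $t_j\to\infty$ and let $x_j$ be critical points of $u(\cdot,t_j)$ with $|x_j|\le C\sqrt{t_j}$. Put $z_j=u(x_j,t_j)$, and blow up about $(x_j,z_j,t_j)$ by the factor $V_j=F(z_j)/2t_j$. Note that $t_jV_j^2\to\infty$. By \eqref{eq:id}, \eqref{eq:slow} and \eqref{eq:key}, the blown-up flows satisfy
\[
k\le C\nu\le C,\qquad H=\nu+o(1)
\]
on compact subsets of space-time. So a subsequence converges smoothly to an eternal embedded flow with $H=\nu$ and $k\le CH$. This is a noncollapsed translator of unit speed, and $H=1$ at the origin.

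By (F4) the limit is convex, has $\nu>0$ and sweeps out all of space. It is therefore the graph of $P(y)+s$ for an entire convex function $P$, with $P(0)=0$ and $DP(0)=0$. The blown-up flows are graphs, so their graph functions converge in $C^\infty_{\rm loc}$. For tips, $V_j\simeq V(t_j)$, which proves the first part of item (2).

Now suppose that every limit shape ends in round points. Rescale at the levels $z_j$, pass to a subsequence as in Lemma \ref{lem:twoconvex}, and let $\hat t_j$ be the rescaled times. If
\begin{equation}\label{eq:late}
\liminf\hat t_j\ge T,
\end{equation}
then Lemma \ref{lem:twoconvex}(b) and Proposition \ref{prop:late} show that the limit is uniformly two-convex. By (F5) it is the bowl.

For tips, \eqref{eq:late} holds. Otherwise $\min w_\rho(\cdot,\hat t_j)\le1-c$ along a subsequence. Then Lemma \ref{lem:rough}(c) gives a point where the rescaled solution is negative, although its minimum is $0$. Since the limit is the same along every subsequence, item (2) is proved.

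\emph{Item (4).} Suppose that every limit shape is round. Consider any sequence of points with $|x_j|\le K\sqrt{t_j}$, $t_j\to\infty$ and $t_j|A|^2\to\infty$, and rescale as above. By Proposition \ref{prop:early}, $\hat t_j>s_0$ for large $j$, so $|x_j|\le C\sqrt{t_j}$ even if $K=\infty$. By Lemma \ref{lem:twoconvex}(a), such a sequence satisfies \eqref{eq:late}.

This applies to the critical points considered above, so their blow-ups are bowls. Hence, for each finite $K'$ and all large $t$, every critical point of $u(\cdot,t)$ in $\{|x|\le K'\sqrt t\}$ is a nondegenerate local minimum. By \eqref{eq:Ru}, this ball lies in a component of a sublevel set $\{u<Z\}$, which in turn lies in a ball $\{|x|\le K''\sqrt t\}$ with $K''$ independent of $t$. Under gradient descent, the component is the disjoint union of the open basins of its local minima. As it is connected, there is only one. So for large $t$ the tip is unique, and it is the only critical point with $|x|\le K'\sqrt t$.

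On the bowl, $|A|\le1/\sqrt n$, with equality at the tip. Indeed, the slope angle $\vartheta(r)$ increases and satisfies $(r^{n-1}\sin\vartheta)'=r^{n-1}\cos\vartheta$. So $\frac1n\cos\vartheta\le\frac1r\sin\vartheta\le\frac1n$. The principal curvatures $\frac1r\sin\vartheta$ and $\cos\vartheta-\frac{n-1}r\sin\vartheta$ therefore lie in $[0,1/n]$. In particular, $|A|(x_t,t)\simeq V/\sqrt n$ by item (2).

Suppose finally that $|A|(x_j,t_j)\ge(1+\theta)V(t_j)/\sqrt n$, where $\theta>0$, $t_j\to\infty$ and $|x_j|\le K\sqrt{t_j}$. Then \eqref{eq:late} holds. By Proposition \ref{prop:late} and Lemma \ref{lem:twoconvex}(b), the rescaled flows satisfy $k\le C(\kappa_1+\kappa_2)\le CH$ in parabolic balls of fixed size about these points. Blow up so that $H=1$ at the base point. By (F4) we obtain an ancient, noncollapsed, uniformly two-convex limit. It has $\nu\ge0$, so by (F5) it is a vertical cylinder or an upward bowl.

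In both cases the horizontal section of the enclosed region at height $1$ is a ball. So $u(\cdot,t_j)$ has a local minimum within distance $C/H(x_j,t_j)\le C/V(t_j)$ of $x_j$. This minimum is the tip. Item (2) now gives $|A|(x_j,t_j)\le(1+o(1))V(t_j)/\sqrt n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Conditions (G1) and (G2) hold with $F(z)=(\gamma+1)z$ for large $z$, and (G3) holds because $|x|=o(g)$. The limit shape is determined by $g\simeq\rho^{\gamma+1}$. Remark \ref{rem:average} gives $u\simeq w_\rho^{\gamma+1}$ and $h\simeq a(2t)^{(\gamma+1)/2}$. Since $V\simeq F(h)/2t$, we get \eqref{eq:rate}.

Where $t\le s_0R(u)^2$, Proposition \ref{prop:early} gives $|A|\le Ct^{-1/2}$. Elsewhere $u\le Ct^{(\gamma+1)/2}$, and \eqref{eq:key} gives $|A|\le Ct^{(\gamma-1)/2}$.
\end{proof}

\section{Proof of the sharpness theorem}\label{sec:sharp}

In this section $p=\gamma+1$. In both parts of Theorem \ref{thm:sharp}, Lemma \ref{lem:tube} applied to spheres with $r=1$ shows that $u\to\infty$ as $|x|\to\infty$, locally uniformly in $t$. So $h$ is locally Lipschitz for $t>0$, and $h'=H$ at the tips for almost every $t$.

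\subsection{Radial data}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Sufficiency follows from Corollary \ref{cor:power}. Conversely, assume \eqref{eq:rate} and put
\[
\bar f(r)=h\big(r^2/(2n-2)\big).
\]
Then $\bar f'$ has the required asymptotics, and we must show that $f-\bar f=o(r)$. Lemma \ref{lem:tube} for spheres gives
\[
f((1-\theta)r)-Cr/\theta\le\bar f(r)\le f((1+\theta)r)+Cr/\theta\qquad(0<\theta<1),
\]
so $f\simeq\bar f$. For large $z$ define
\[
T(z)=\frac{\max\{r^2:f(r)\le z\}}{2n-2},\qquad S=h^{-1},\qquad e(z)=\Big|\frac{T(z)}{S(z)}-1\Big|\frac z{\sqrt{S(z)}} .
\]
Then $T\simeq S\asymp z^{2/p}$ and $S'\simeq2S/(pz)$.

It suffices to prove that $e\to0$. Indeed, let $t=r^2/(2n-2)$ and $z_\pm=h(t)\pm\theta r$. Then $\pm(S(z_\pm)-t)\ge c\theta t^{3/2}/h(t)$. So $e\to0$ implies $T(z_-)<t<T(z_+)$ for large $r$, and hence $|f(r)-\bar f(r)|\le\theta r$.

\emph{Step 1: normalisation.} Suppose that $\limsup e>0$. Then there are $z_j\to\infty$ with $e(z_j)\ge c$ and $e\le Ce(z_j)$ on $[z_j/2,2z_j]$. This is clear if $e$ is bounded. Otherwise let $E(z)$ be the supremum of $e$ up to $z$. Since $E(z)=O(z)$, we have $E(2z)\le4E(z)$ for arbitrarily large $z$, and we choose $z_j\le z$ with $e(z_j)\ge E(z)/2$.

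Translate the height $z_j$ to $0$ and rescale parabolically so that the time $S(z_j)$ becomes $1$. Let $T_j$ and $S_j$ be the rescaled functions, and put
\[
M=z_j/\sqrt{S(z_j)}\to\infty,\qquad\omega=|T_j(0)-1|=e(z_j)/M\to0 .
\]
On $|z|\le M/2$ we have $|T_j-S_j|\le C\omega$ and $0\le S_j'\le C/M\le C\omega$. The functions $b_j=(T_j-1)/\omega$ are therefore nondecreasing, with $|b_j|\le C(1+|z|)$ there. Along a subsequence, $(S_j-1)/\omega\to\mu z$ for some $\mu\ge0$. By Helly's theorem we may also assume that $b_j\to b$ pointwise. The function $b-\mu z$ is bounded, and $|b(0)|=1$.

Let $\beta$ solve $\beta_t=\beta_{zz}$ with initial value $b$. We claim that
\begin{equation}\label{eq:heat}
\beta(z,1)=\mu z\quad\text{for all }z .
\end{equation}
This says that the bounded function $b-\mu z$ has zero convolution with a Gaussian. By the Fourier transform it then vanishes almost everywhere, and by monotonicity of $b$ it vanishes everywhere. This contradicts $|b(0)|=1$, so it remains to prove \eqref{eq:heat}.

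Choose $\theta>0$ and smooth functions $\beta_0^\pm$, equal to $\pm|z|^{3/2}$ for large $|z|$, such that $\pm(\beta_0^\pm-b_j)\ge\theta$ on $|z|\le M/2$ for large $j$. Let $\beta^\pm$ be their heat extensions. By monotonicity,
\[
b(z-\theta)-\theta\le b_j(z)\le b(z+\theta)+\theta
\]
on any compact set, for large $j$. So for a given $z$ we can make $\beta^\pm(z,1)$ as close to $\beta(z,1)$ as we wish. It suffices to show that $\beta^-(z,1)\le\mu z\le\beta^+(z,1)$.

For $t\le2$ we have
\[
|\beta^\pm_{zz}|+|\beta^\pm-\beta_0^\pm|\le C,\qquad|\beta^\pm_z|\le C(1+|z|)^{1/2}.
\]
By Lemma \ref{lem:tube} and $f\asymp r^p$, we also have $|x|\le C$ on the part $\{|z|\le M/2,\ t\le2\}$ of the rescaled flow.

\emph{Step 2: the upper bound.} On this part let $G=|x|^2/(2n-2)+t-1-\omega\beta^+$. For large $j$,
\[
\Box G=-\nu^2\big(\tfrac1{n-1}+\omega\beta^+_{zz}\big)\le0 .
\]
Initially $G\le\omega(b_j-\beta_0^+)\le0$. Also $G\le0$ where $|z|=M/2$, because there $\omega\beta^+\ge c\sqrt M$. So $G\le0$ throughout. At a tip at time $S_j(z)$ this gives $S_j(z)-1\le\omega\beta^+(z,S_j(z))$. Hence $\mu z\le\beta^+(z,1)$.

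\emph{Step 3: the lower bound.} Let $\eps=\omega^{3/5}$, $r=|x|$ and
\[
\psi(r)=\frac{r^2-\eps^2\log(1+r^2/\eps^2)}{2n-2},\qquad G=\psi+t-1-\omega\beta^- .
\]
Then
\[
(n-1)\psi'=\frac{r^3}{r^2+\eps^2},\qquad0\le\psi''\le\frac{3r^2}{r^2+\eps^2}.
\]
Where $G\le0$ and $t\le2$, we have $|z|\le C\omega^{-2/3}<M/2$ and $\omega|\beta^-_z|\le C\omega^{2/3}=o(\eps)$.

At a point $(x,z)$ of the initial graph in this range of heights, $r^2/(2n-2)\ge T_j(z')$ for $z'<z$. The logarithmic term is $o(\omega)$. So $G\ge\theta\omega-o(\omega)$ there, and $G>0$ on all of $\Gamma_0$.

Suppose that $G$ has a first zero on the flow at a time $t\le2$. There $\Box G\le0$, and $DG$ is parallel to $N$. The latter gives $\nu\psi'\le\omega|\beta^-_z|$ and
\[
\Box G=\frac{\eps^2}{r^2+\eps^2}-(\psi''+\omega\beta^-_{zz})\,\nu^2 .
\]
If $r\le\eps/4$, this is at least $\frac{16}{17}-\frac3{17}-o(1)>0$. If $r\ge\eps/4$, then $\psi'\ge cr$, so $\nu^2=o(\eps^2/r^2)$ and again $\Box G>0$. Hence $G>0$ on the flow for $t\le2$.

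Fix $z$. The flow passes through $(0,z)$ at some time $t'\le S_j(z)$, and there $t'-1>\omega\beta^-(z,t')$. So $t'\to1$ and $\mu z\ge\beta^-(z,1)$. This proves \eqref{eq:heat} and part (a).
\end{proof}

For the example in Theorem \ref{thm:sharp}, $f=r^p+\eps r\sin(r^\gamma)$ has $f'\ge p(1-\eps)r^\gamma\ge0$. If \eqref{eq:rate} held, then $f=\bar f+o(r)$, and necessarily $\bar f'\simeq pr^\gamma$. An interval on which $\sin(r^\gamma)$ rises from $-1$ to $1$ has length $O(r^{1-\gamma})$. On it $\bar f-r^p$ changes by $o(r)$, whereas $f-r^p$ changes by $(2\eps+o(1))r$. This is a contradiction.

\subsection{Convex data}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $E=\{u_0\le z\}$ have inradius $r$ and diameter $D$, and write $T=T(z)$. Superlinear growth gives $D=o(z)$. The convex body $E$ lies in a slab of width $Cr$. Enclose it by the product of $\R^{n-2}$ and a grim reaper of twice that width, with tip at distance at most $CD$ from $E$. This barrier moves with speed $c/r$, and the flow of $\p E$ stays in $E$. Hence $T\le CrD$.

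Let $\rho$ be the gauge of $E$ about the centre of an inscribed ball, so that $|D\rho|\le1/r$. Apply Lemma \ref{lem:tube} with radius $\theta r$ to the level sets of $w_\rho$. At time $(1-\theta)^2T$ the level $1-\theta$ is still nonempty. At time $(1+\theta)^2T$ we have $w_\rho\ge1+\theta$ everywhere. The error terms are at most $CT/(\theta r)\le CD/\theta=o(z)$. So for each $\theta\in(0,1)$,
\begin{equation}\label{eq:hT}
h\big((1-\theta)^2T(z)\big)\le(1+o(1))z,\qquad h\big((1+\theta)^2T(z)\big)\ge(1-o(1))z .
\end{equation}
As $h$ is nondecreasing, it follows that $h\simeq a(2t)^{p/2}$ if and only if $2T(z)\simeq(z/a)^{2/p}$.

The graphs contain no line, so they are strictly convex for $t>0$ by the strong maximum principle. Hamilton's Harnack inequality \cite{Ham} holds for convex entire graphs \cite[Corollary 5.3]{DS}. It says that $\sqrt t\,H$ is nondecreasing in time at points with a fixed normal. Hence $s\mapsto h(s^2)$ is convex, with derivative $2sH_{\rm tip}$. By comparison with difference quotients, $h\simeq a(2t)^{p/2}$ is then equivalent to \eqref{eq:rate}.

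Finally, $T\le D^2=o(z^2)$. So \eqref{eq:hT} shows that $h(s^2)/s$ is unbounded. By convexity $\sqrt t\,H_{\rm tip}\to\infty$, and the solution is Type-IIb.
\end{proof}

\end{document}
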